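# A short proof of the core theorem for dissipative semilinear stochastic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bignamini and Ferrari proved that trigonometric functions form a core for the generator of a dissipative semilinear SPDE in $L^2$ of its invariant measure. We give a short proof that neither regularizes the drift nor differentiates the flow. A time average along the Ornstein–Uhlenbeck semigroup, followed by weak compactness, shows that every bounded Lipschitz function in the domain of the generator is a graph limit of trigonometric functions. This step needs only that the drift is measurable and integrable enough.

## 1. Introduction

### The theorem

Let $H$ be a real separable Hilbert space with norm $|\cdot|$. Let $A$ generate a $C_0$-semigroup $(S_t)$ on $H$, let $B$ be a bounded operator, let $F:H\to H$ be Borel, and let $W$ be a cylindrical Wiener process. We consider $dX=(AX+F(X))\,dt+B\,dW$ in mild form:

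$$
X^x_t=S_tx+\int_0^tS_{t-s}F(X^x_s)\,ds+Z_t,\qquad Z_t=\int_0^tS_{t-s}B\,dW_s. \tag{1}
$$

Let $\mathcal E$ be the span of the real and imaginary parts of the functions $e_h(x)=e^{i\langle x,h\rangle}$ with $h\in D(A^*)$. For $\varphi\in\mathcal E$ put

$$
L\varphi=\tfrac12\operatorname{Tr}[BB^*\nabla^2\varphi]+\langle x,A^*\nabla\varphi\rangle,
\qquad N_0\varphi=L\varphi+\langle F,\nabla\varphi\rangle .
$$

The hypotheses are as follows.

- **(H1)** There is $\zeta_1>0$ such that $\langle Ax,x\rangle\le-\zeta_1|x|^2$ for $x\in D(A)$.
- **(H2)** There is $\eta\in(0,1)$ such that $\int_0^1s^{-\eta}\|S_sB\|_{\rm HS}^2\,ds<\infty$.
- **(H3)** $F$ is locally Lipschitz, $|F(x)|\le C(1+|x|^m)$, and $\langle F(x)-F(y),x-y\rangle\le\zeta_2|x-y|^2$, where $\zeta:=\zeta_1-\zeta_2>0$.

Under these hypotheses, (1) has a unique continuous adapted solution for every $x$. The formula $P_tf(x)=\mathbb E f(X_t^x)$ defines a Markov semigroup with a unique invariant probability measure $\nu$. These classical facts [8, Chapters 5, 7, 9, 11] are needed to state the theorem, and we take them as given, as does [3].

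The semigroup extends to a $C_0$-semigroup of contractions on $L^p(\nu)$ for $1\le p<\infty$. Let $N_p$ be its generator.

**Theorem 1.** *Assume (H1)–(H3) and let $1\le p<\infty$. Then $N_p$ is the closure of $N_0$ in $L^p(\nu)$. In particular, $\mathcal E$ is a core for $N_p$.*

The main theorem of Bignamini and Ferrari [3, Theorem 1.4] is the case where $p=2$, $A$ is self-adjoint, and $B=Q^\alpha$ with $Q$ positive and compact and $\alpha\ge0$. Their trace condition implies (H2), because $\operatorname{Tr}[e^{2sA}Q^{2\alpha}]=\|S_sQ^\alpha\|_{\rm HS}^2$. They go on to apply the theorem, under further hypotheses, to Sobolev regularity and functional inequalities. We do not revisit those applications.

### Previous work

For Lipschitz $F$, the result is in Da Prato [4, §3.5] and Da Prato–Zabczyk [7, §11.2.2]; see also Goldys–Kocan [11]. Da Prato–Tubaro [6] proved a related result in $L^1$. Da Prato–Röckner [5] treated singular dissipative drifts, starting from an infinitesimally invariant measure and constructing the semigroup. Bignamini [1] extended [3] to drifts defined on a Banach subspace of $H$.

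There are also core theorems for bounded pointwise convergence and its weighted variants. Manca [12] proved one for Lipschitz drifts. Recently Bignamini, De Vecchi and Villanueva Mariz [2], building on his method, proved one for dissipative drifts.

The established method is to solve the resolvent equation for a smoothed drift and pass to the limit using a gradient bound. In [3] this takes four steps:

1. Replace $F$ by a two-parameter family, using Yosida approximation followed by Gaussian smoothing.
2. Differentiate the solutions of the smoothed equations with respect to the initial datum, to obtain $C_b^1$ bounds for their resolvents.
3. Show that these resolvents lie in the domain of the Ornstein–Uhlenbeck generator on a weighted space of continuous functions with the mixed topology.
4. Return to $\mathcal E$ by a four-index approximation theorem from [6], and remove the smoothing.

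### What is new

Our proof uses none of these four steps. They are replaced by one three-term triangle inequality, (6) below, and weak compactness.

Write $\mathrm{Lip}_b$ for the bounded Lipschitz functions $H\to\mathbb R$, and $[f]$ for the Lipschitz constant of $f$. The argument gives the following criterion, which to our knowledge is also new. It assumes neither dissipativity nor continuity of $F$.

**Theorem 2.** *Let $A$ be any $C_0$-generator and $F$ any Borel map, and suppose $\int_0^1\|S_sB\|_{\rm HS}^2ds<\infty$. Let $(P_t)$ be a semigroup of Markov kernels on $H$ with an invariant probability measure $\nu$. Suppose that for $\nu$-almost every $x$, equation (1) has a continuous adapted solution whose law at each time $t$ is $P_t(x,\cdot)$. Let $1<p<\infty$ and assume*

$$
\int_H\big(|x|^p+|F(x)|^p\big)\,\nu(dx)<\infty. \tag{M}
$$

*Then the generator $N_p$ of $(P_t)$ in $L^p(\nu)$ extends $N_0$, and*

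$$
\mathrm{Lip}_b\cap D(N_p)\subset D(\overline{N_0}).
$$

*If in addition every $P_t$ maps $\mathrm{Lip}_b$ into itself, then $N_p=\overline{N_0}$.*

The idea comes from the standard invariance criterion [9, Proposition II.1.7]:

> A subspace of the domain of the generator of a $C_0$-semigroup is a core if it is dense in the underlying Banach space and invariant under the semigroup.

In general $\mathcal E$ is not invariant under $P_t$. It is invariant under the Ornstein–Uhlenbeck semigroup $T_t$, and $T_t-P_t$ is $O(t)$ on Lipschitz functions. An error of this size keeps difference quotients bounded, and in a reflexive space boundedness is enough.

Several ingredients are borrowed. Time integrals of $T_se_h$ and Fejér approximation are familiar tools in this subject [4, 12]. Comparing (1) with the linear equation is also standard, and in [3] it is combined with Taylor's formula. Reaching the closure of an operator by mollification goes back to Friedrichs [10]. The estimates in Section 3 are the usual dissipativity estimates, and we prove them so that no lemma of [3] is needed.

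## 2. Proof of Theorem 2

Write $N=N_p$ and $\|\cdot\|$ for the norm of $L^p(\nu)$. Put

$$
M=\sup_{0\le t\le1}\|S_t\|_{\mathcal L(H)},\qquad \kappa=M\Big(\int_H|F|^p\,d\nu\Big)^{1/p}.
$$

Jensen's inequality and invariance make $P_t$ a contraction on $L^p(\nu)$. Strong continuity follows from continuity of paths and density of $\mathrm{Lip}_b$. Time integrals below may be read pointwise or in $L^p(\nu)$; the two readings agree almost everywhere by Fubini's theorem.

### Four elementary facts

**(a) $N$ extends $N_0$.**

Let $h\in D(A^*)$. Pair (1) with $h$, insert $S_{t-s}^*h=h+\int_s^tS_{r-s}^*A^*h\,dr$, and exchange the integrals. This gives the usual weak form

$$
d\langle X_t,h\rangle=\big(\langle X_t,A^*h\rangle+\langle F(X_t),h\rangle\big)\,dt+\langle B^*h,dW_t\rangle .
$$

For $\varphi\in\mathcal E$ we have $|N_0\varphi|\le C_\varphi(1+|x|+|F|)$, so $N_0\varphi\in L^p(\nu)$ by (M). The one-dimensional Itô formula, applied to sine and cosine, gives

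$$
P_t\varphi-\varphi=\int_0^tP_sN_0\varphi\,ds.
$$

Divide by $t$ and let $t\downarrow0$ to get $\varphi\in D(N)$ and $N\varphi=N_0\varphi$. Since $N$ is closed, $N_0$ is closable and $\overline{N_0}\subset N$.

**(b) The Ornstein–Uhlenbeck semigroup preserves $\mathcal E$.**

Put $T_tf(x)=\mathbb E f(S_tx+Z_t)$. Since $Z_t$ is Gaussian,

$$
T_te_h=\exp\Big(-\tfrac12\int_0^t|B^*S_s^*h|^2ds\Big)\,e_{S_t^*h},
\qquad\text{while}\qquad
Le_h=\big(i\langle x,A^*h\rangle-\tfrac12|B^*h|^2\big)e_h .
$$

For $h\in D(A^*)$, the curve $S_t^*h$ stays in $D(A^*)$ and has the continuous derivative $A^*S_t^*h$. So for $\varphi\in\mathcal E$ these formulas give

$$
T_t\varphi\in\mathcal E,\qquad \partial_tT_t\varphi(x)=LT_t\varphi(x). \tag{2}
$$

They also show that $T_t\varphi(x)$ and $N_0T_t\varphi(x)$ are continuous in $t\in[0,1]$ and bounded by $C_\varphi(1+|x|+|F(x)|)$. By dominated convergence, $t\mapsto T_t\varphi$ and $t\mapsto N_0T_t\varphi$ are continuous from $[0,1]$ into $L^p(\nu)$.

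**(c) $T_t$ is close to $P_t$ on Lipschitz functions.**

For $f\in\mathrm{Lip}_b$ and $0\le t\le1$, equation (1) gives

$$
|T_tf(x)-P_tf(x)|\le[f]\;\mathbb E\Big|\int_0^tS_{t-s}F(X^x_s)\,ds\Big|\le M[f]\int_0^tP_s|F|(x)\,ds
$$

for almost every $x$. Taking norms, we obtain

$$
\|T_tf-P_tf\|\le\kappa[f]\,t. \tag{3}
$$

The definition of $T_t$ also gives $[T_tf]\le M[f]$. Hence, for $\varphi\in\mathcal E$ and $0\le t\le 1$,

$$
\|\langle F,\nabla T_t\varphi\rangle\|\le\kappa[\varphi]. \tag{4}
$$

**(d) For $u\in\mathrm{Lip}_b$ and $\varepsilon>0$ there is $\varphi\in\mathcal E$ with $\|\varphi-u\|\le\varepsilon$ and $[\varphi]\le[u]$.**

By Gram–Schmidt, $H$ has an orthonormal basis $(a_j)$ contained in $D(A^*)$. Let $\tau_n$ be the $4n$-periodic triangle wave with $\tau_n(r)=r$ on $[-n,n]$ and $\tau_n(r)=2n-r$ on $[n,3n]$. The maps

$$
\pi_n(x)=\sum_{j\le n}\tau_n(\langle x,a_j\rangle)\,a_j
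$$

are $1$-Lipschitz and converge pointwise to the identity. Hence $u\circ\pi_n\to u$ in $L^p(\nu)$.

Each $u\circ\pi_n$ is a periodic $[u]$-Lipschitz function of finitely many coordinates. Its Fejér means belong to $\mathcal E$ and converge to it uniformly. They are $[u]$-Lipschitz because they are averages of its translates. This proves (d).

### The main step

Let $u\in\mathrm{Lip}_b\cap D(N)$. For each $t\in(0,1]$, use (d) to choose $\varphi_t\in\mathcal E$ with

$$
\|\varphi_t-u\|\le t,\qquad[\varphi_t]\le[u]. \tag{5}
$$

Put $K=\kappa[u]+1+\|Nu\|$. For $0\le s\le t$, estimates (3) and (5) and the bound $\|P_su-u\|\le s\|Nu\|$ give

$$
\|T_s\varphi_t-u\|\le\|T_s\varphi_t-P_s\varphi_t\|+\|P_s(\varphi_t-u)\|+\|P_su-u\|\le Kt. \tag{6}
$$

Because we pass through $P_s$, we do not need $T_s$ to be bounded on $L^p(\nu)$.

Now define

$$
v_t=\frac1t\int_0^tT_s\varphi_t\,ds .
$$

By (b), the Riemann sums of this integral lie in $\mathcal E$ and converge in the graph norm. Thus $v_t\in D(\overline{N_0})$, and (2) gives

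$$
\overline{N_0}\,v_t=\frac{T_t\varphi_t-\varphi_t}{t}+\frac1t\int_0^t\langle F,\nabla T_s\varphi_t\rangle\,ds .
$$

From (4), (5) and (6) we read off

$$
\|v_t-u\|\le Kt,\qquad\|\overline{N_0}\,v_t\|\le K+1+\kappa[u].
$$

Since $L^p(\nu)$ is reflexive, $\overline{N_0}\,v_t$ converges weakly along some sequence $t\downarrow0$. The graph of $\overline{N_0}$ is a closed linear subspace, so it is weakly closed. As $v_t\to u$, we conclude that $u\in D(\overline{N_0})$.

### Conclusion

Suppose that every $P_t$ preserves $\mathrm{Lip}_b$. Then $\mathrm{Lip}_b\cap D(N)$ is invariant under $P_t$. It contains $\mathcal E$ by (a), so it is dense in $L^p(\nu)$ by (d). By the invariance criterion it is a core for $N$. It lies in the domain of the closed operator $\overline{N_0}\subset N$, so $\overline{N_0}=N$. ∎

## 3. Proof of Theorem 1

We must check that $P_t$ preserves $\mathrm{Lip}_b$ and that (M) holds. Both follow from one deterministic estimate.

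Let $y(t)=S_ty(0)+\int_0^tS_{t-s}g(s)\,ds$ with $g$ continuous. Suppose that

$$
\langle g,y\rangle\le\zeta_2|y|^2+b|y|
$$

for a continuous function $b\ge0$. As $\delta\downarrow0$ we have $y(t+\delta)=S_\delta\big(y(t)+\delta g(t)\big)+o(\delta)$, and (H1) gives $\|S_\delta\|_{\mathcal L(H)}\le e^{-\zeta_1\delta}$. So at every time, the upper right derivative of the continuous function $|y|^2$ is at most

$$
-2\zeta_1|y|^2+2\langle g,y\rangle\le-2\zeta|y|^2+2b|y|\le-\zeta|y|^2+b^2/\zeta .
$$

Gronwall's lemma gives

$$
|y(t)|^2\le e^{-\zeta t}|y(0)|^2+\frac1\zeta\int_0^te^{-\zeta(t-s)}b(s)^2\,ds. \tag{7}
$$

**Lipschitz functions are preserved.** By (H3), estimate (7) applies pathwise with $y=X^x-X^{x'}$, $g=F(X^x)-F(X^{x'})$ and $b=0$. Therefore

$$
[P_tf]\le e^{-\zeta t/2}[f],\qquad f\in\mathrm{Lip}_b. \tag{8}
$$

**The measure $\nu$ has all moments.** By (H3), estimate (7) also applies with $y=X^0-Z$, $g=F(y+Z)$ and $b=|F(Z)|$. For every integer $k\ge1$, Jensen's inequality then gives

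$$
\mathbb E|X_t^0-Z_t|^{2k}\le\zeta^{-2k}\sup_{s\ge0}\mathbb E|F(Z_s)|^{2k}.
$$

The variables $Z_s$ are centered Gaussian, and (H1) and (H2) give $\mathbb E|Z_s|^2\le\int_0^\infty\|S_rB\|_{\rm HS}^2\,dr<\infty$. So each moment of $Z_s$ is bounded uniformly in $s$. Since $F$ has polynomial growth,

$$
c_k:=\sup_{t\ge0}\mathbb E|X_t^0|^{2k}<\infty .
$$

Let $f(x)=\min(|x|,R)^{2k}$, which belongs to $\mathrm{Lip}_b$. Invariance, (8) and bounded convergence give

$$
\int_H f\,d\nu-P_tf(0)=\int_H\big(P_tf(x)-P_tf(0)\big)\,\nu(dx)\longrightarrow0\qquad(t\to\infty).
$$

Hence $\int f\,d\nu\le c_k$. Letting $R\to\infty$ gives $\int|x|^{2k}d\nu\le c_k$. By the polynomial growth of $F$, (M) holds for every $p$.

Theorem 2 now proves Theorem 1 for $1<p<\infty$, which includes the theorem of [3].

For $p=1$, the invariance criterion shows that $D(N_2)$ is a core for $N_1$. The space $\mathcal E$ is dense in $D(N_2)$ for the $L^2$ graph norm, and therefore for the weaker $L^1$ graph norm. So $\mathcal E$ is a core for $N_1$ as well. ∎
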